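# Superfluid density beyond the Gutzwiller approximation in the Bose-Hubbard model: the exact $1/z$ correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We rigorously determine the ground-state superfluid density of the nearest-neighbor Bose-Hubbard model on the hypercubic lattice through first order in the inverse coordination number $1/z$. The interaction strength and the chemical potential are arbitrary. The thermodynamic limit is taken, and the symmetry-breaking field removed, before $z\to\infty$. The superfluid density equals the condensate density plus the integrated square of a single-site anomalous propagator. At every point of the mean-field superfluid phase it is therefore strictly larger than the condensate density for all large $z$. The quantum Gutzwiller formula reproduces this difference, but omits a back-reaction term of the same order, which we compute. We also prove Josephson's relation to the same accuracy, uniformly down to zero momentum.

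## I. Introduction

Condensation and superfluidity are different properties of a Bose system. On a lattice, Galilean invariance does not fix the superfluid density $n_s$ even at zero temperature. In the Bose-Hubbard (BH) model [1], both $n_s$ and the condensate density $n_0$ are depleted on the way to the Mott insulator.

The Gutzwiller ansatz [2] gives $n_s=n_0=\psi_0^2$, where $\psi_0$ is the mean-field order parameter. Bogoliubov theory distinguishes the two densities at weak coupling [3]. The quantum Gutzwiller (QG) theory of Caleffi, Capone, Menotti, Carusotto and Recati [4], later extended to mixtures [5], does so at any coupling. In terms of the frequencies $\omega_{\alpha k}$ and the particle and hole amplitudes $U_{\alpha k},V_{\alpha k}$ of the collective modes, it predicts

$$
n_s^{\rm QG}=\psi_0^2+\frac1N\sum_{\alpha,k}V_{\alpha k}^2\cos k_1-\frac{2J}N\sum_{\alpha,\beta,k}\frac{(U_{\alpha k}V_{\beta k}-U_{\beta k}V_{\alpha k})^2}{\omega_{\alpha k}+\omega_{\beta k}}\sin^2k_1 .\tag{1}
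$$

Numerical evaluation of this formula gave a superfluid density larger than the condensate density [4]. Interactions between the modes were neglected, and their back-reaction on the mean field was left open.

Rigorous results are more limited. Condensation is known for half-filled hard-core bosons [6], and a proof for the dilute hard-sphere gas has recently appeared [7]. For the BH model, Farhat, Périce and Petrat proved that the energy per site tends to the Gutzwiller value as $z\to\infty$ [8]. With Lemm, they established the phase diagram of the Gutzwiller functional [9]. These works do not determine $n_s$.

The difficulty is the lower bound. Trial states bound $n_s$ only from above [10]. The current response contains an inverse excitation energy, so a term that is small in the energy need not be small in $n_s$ when the spectrum is gapless.

In this paper we obtain matching upper and lower bounds. We take two copies of the system and twist the phase of their relative mode only. Unlike an ordinary twist, this one has an energy cost that can be computed at a finite angle. Positivity of the ground state turns that cost into a bound on the current response.

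Section II states the result and sets up the method. Section III derives the coherence function, the condensate and superfluid densities, and Josephson's relation. Section IV concludes, and the Appendices contain the technical proofs.

## II. Model and theory

### A. The model and the Gutzwiller state

On a periodic lattice of $N=L^d$ sites, with $L$ even and $z=2d$, let

$$
H=-J\sum_{\langle x,y\rangle}(a_x^\dagger a_y+{\rm h.c.})+\sum_x\Big[\frac U2n_x(n_x-1)-\mu n_x-\lambda(a_x+a_x^\dagger)\Big].\tag{2}
$$

We fix $t=zJ>0$, $U>0$ and $\mu\in\mathbb R$. Occupations are not truncated. For $\lambda>0$ the ground state $\Psi$, of energy $E$, is unique and positive by the Perron-Frobenius theorem. We write

$$
m=\langle a_x\rangle,\qquad n_0=m^2,\qquad \delta a_x=a_x-m,\qquad G=\langle\delta a^\dagger_{x+e_1}\delta a_x\rangle .
$$

The static response of a Hermitian operator $O$ of zero mean is $\Lambda(O)=2\langle O(H-E)^{-1}O\rangle\ge0$. For Hermitian $S$, expanding the square gives

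$$
\Lambda(O-i[S,H])=\Lambda(O)-2\langle i[S,O]\rangle+\langle[S,[H,S]]\rangle .\tag{3}
$$

Let $A_e$ be a real field on the bonds $e=(x,y)$, $y=x+e_i$, and let $\|A\|^2=\sum_eA_e^2$. Multiply each $a_y^\dagger a_x$ by $e^{i\theta A_e}$. The curvature of the energy at $\theta=0$ is

$$
E''[A]=2J(m^2+G)\|A\|^2-\Lambda(j),\qquad j=-iJ\sum_eA_e(a_y^\dagger a_x-{\rm h.c.}).\tag{4}
$$

We define $n_s(q)=E''[A]/(2J\|A\|^2)$ for $A_e=\cos qx_2$ on the bonds along $e_1$, with $q\in2\pi\mathbb Z/L$. The case $q=0$ is the uniform twist, and $q\to0$ is the transverse limit used in [4, 11].

For $q\ne0$, the transverse susceptibility is

$$
\chi_T(q)=\frac{\Lambda(\sum_x\vartheta_xp_x)}{2\sum_x\vartheta_x^2},\qquad p_x=i(a_x^\dagger-a_x),\quad\vartheta_x=\cos qx_1 .
$$

The Gutzwiller problem involves the single-site Hamiltonian

$$
h(\eta)=\tfrac U2n(n-1)-\mu n-\eta a^\dagger-\bar\eta a .
$$

Denote its lowest eigenvalue by $e(\eta)$ and its ground state by $\varphi$, and let $M(\eta)=\langle\varphi|a|\varphi\rangle$. We use Theorem 1 of [9], whose chemical potential is our $\mu+t$. It states that the function $\mathcal E(\alpha)=e(t\alpha)+t|\alpha|^2$ attains its minimum $e_G$ at a unique modulus $|\alpha|=\psi_0\ge0$. At $\eta_0=t\psi_0$ the ground state is simple and $M(\eta_0)=\psi_0$. Note also that $\mathcal E\to\infty$ as $|\alpha|\to\infty$.

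For real $\eta$ near $\eta_0$, set $\omega=h(\eta)-e(\eta)$ and $\tilde a=a-M(\eta)$. Let $|\alpha\rangle$ be the real excited eigenvectors of $\omega$, with energies $\omega_\alpha$ and amplitudes $U_\alpha=\langle\varphi|a|\alpha\rangle$, $V_\alpha=\langle\alpha|a|\varphi\rangle$. The anomalous propagator is

$$
f(\tau)=\langle\varphi|\tilde a\,e^{-\tau\omega}\tilde a|\varphi\rangle=\sum_\alpha U_\alpha V_\alpha e^{-\tau\omega_\alpha}.
$$

We need the coefficients

$$
\mathcal A=\sum_{\alpha,\beta}\frac{U_\alpha^2V_\beta^2}{\omega_\alpha+\omega_\beta},\qquad \mathcal B=\int_0^\infty\! f^2d\tau,\qquad \mathcal D=-\int_0^\infty\! f\,d\tau,\qquad g=\mathcal A+\mathcal B .\tag{5}
$$

They are evaluated at $\eta_0$ unless stated otherwise, and $g'=dg/d\eta$.

### B. Main result

All error terms refer to $d\to\infty$ at fixed $t,U,\mu$. They are uniform in $0<\lambda\le z^{-2}$, in even $L\ge L_0(d,\lambda)$, and in $q$. One may thus send $L\to\infty$, and then $\lambda\to0$ and $q\to0$ in either order, at fixed $d$. Constants $c,C>0$ do not depend on $d,L,\lambda,q$.

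**Theorem.**

*(i) For all $t,U>0$ and $\mu\in\mathbb R$, including the Mott lobes and their boundaries, $n_0\to\psi_0^2$ and*

$$
n_s(q)=n_0+4J\int_0^\infty f(\tau)^2\,d\tau+o(1/z).\tag{6}
$$

*(ii) If $\psi_0>0$, then $\mathcal B,\mathcal D>0$, so that $n_s>n_0>0$ for all large $d$. Moreover,*

$$
n_0=\psi_0^2+\frac{J\psi_0\,g'}{4\mathcal D}+o(1/z),\qquad n_s=\psi_0^2+4J\mathcal B+\frac{J\psi_0\,g'}{4\mathcal D}+o(1/z).\tag{7}
$$

*(iii) If $\psi_0>0$, then with $\varepsilon_q=2J(1-\cos q)$,*

$$
\frac1{\chi_T(q)}=\frac\lambda m+\varepsilon_q\Big[\frac{n_s}{n_0}+o(1/z)\Big].\tag{8}
$$

As $\lambda\to0$, Eq. (8) becomes Josephson's relation [12].

### C. Two copies of the system

Take two independent copies $a,a'$, with Hamiltonian $\mathbf H=H+H'$ and ground state $\mathbf\Psi=\Psi\otimes\Psi$. Introduce the modes

$$
s=\frac{a+a'}{\sqrt2},\qquad r=\frac{a-a'}{i\sqrt2},\qquad s_\pm=\frac{s\pm r}{\sqrt2}.
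$$

The hopping has the same form for each of the pairs $(a,a')$, $(s,r)$ and $(s_+,s_-)$. The source couples to $\sqrt2s=s_++s_-$. With $\hat n=n+n'$, the on-site interaction is

$$
\tfrac U2\hat n(\hat n-1)-U(aa')^\dagger aa',\qquad 2aa'=s^2+r^2=s_+^2+s_-^2 .\tag{9}
$$

Hence $\mathbf H$ has nonpositive off-diagonal elements in the occupation bases of $(s,r)$ and of $(s_+,s_-)$. In each basis we may take $\mathbf\Psi\ge0$. In particular,

$$
\langle\delta a_x^\dagger\delta a_y\rangle=\langle r_x^\dagger r_y\rangle\ge0,\qquad\langle\delta a_x\delta a_y\rangle=-\langle r_xr_y\rangle\le0 .\tag{10}
$$

For a single site with $\eta>0$, the doubled ground state is strictly positive on all states with an even number of $r$ bosons. It follows that $f(\tau)=-\langle r\,e^{-\tau(\omega+\omega')}r\rangle<0$, and so $\mathcal B,\mathcal D>0$.

**Lemma 1.** *In either basis, twist the hopping of the two modes by $\theta A$, where $A$ may differ between the modes. The ground-state energy satisfies*

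$$
\mathbf E''[A]\ge0,\qquad \mathbf E[\theta A]-2E\le\tfrac12\theta^2\,\mathbf E''[A]\quad\text{for every real }\theta .\tag{11}
$$

*Proof.* Let $\theta A_{\sigma\sigma'}$ be the phase of the transition between configurations $\sigma'$ and $\sigma$. For real $F(\sigma)$ of finite support, the energy of $e^{i\theta F}\mathbf\Psi$ exceeds $2E$ by

$$
\sum_{\sigma\ne\sigma'}|\mathbf H_{\sigma\sigma'}|\mathbf\Psi_\sigma\mathbf\Psi_{\sigma'}\big[1-\cos\theta(A_{\sigma\sigma'}+F_{\sigma'}-F_\sigma)\big].
$$

Use $1-\cos y\le y^2/2$. The resulting bound is $\theta^2/2$ times the nonnegative expression

$$
K+4\langle F\mathbf\Psi,-i\,\mathbf j\mathbf\Psi\rangle+2\langle F\mathbf\Psi,(\mathbf H-2E)F\mathbf\Psi\rangle ,
$$

where $K$ is the diamagnetic term and $\mathbf j$ the current.

By Perron-Frobenius, the support of $\mathbf\Psi$ spans an invariant subspace. This subspace contains the real vector $-i\,\mathbf j\mathbf\Psi$, and the vectors $F\mathbf\Psi$ form a core for its real part. The infimum over $F$ is therefore $K-\Lambda(\mathbf j)=\mathbf E''[A]$. ∎

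### D. Accuracy of the quadratic theory

Write the hopping as $-t\,c^\dagger Wc$, where $c=a$ for one copy and $c=(s,r)$ for two. For neighboring sites $W_{xy}=u_{xy}/z$, with $u_{xy}$ a diagonal matrix of twist phases.

Set $\zeta=z^{-1/4}$, and let $\Pi$ project on the eigenvectors of $W$ with eigenvalue of modulus larger than $\zeta$. These include the Goldstone modes of long wavelength.

The steps of a closed walk of length $2l<L$ can be paired into opposites. Hence

$$
\|\Pi_{xx}\|\le\zeta^{-2l}\|(W^{2l})_{xx}\|\le(2l-1)!!\,z^{-l/2}.\tag{12}
$$

We call a quantity *negligible* if it is $O(Nz^{-l})$ for every $l$. The trace of $\Pi$ is an example.

The remainder $W_f=W(1-\Pi)$ has norm at most $\zeta$ and satisfies ${\rm tr}\,W_f^2\le CN/z$. Being an odd function of $W$, it connects only opposite sublattices.

The following three statements are proved in the Appendices.

**Lemma 2.** *In the state $\Psi$, $\langle\delta a^\dagger\Pi\,\delta a\rangle$ is negligible.*

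**Lemma 3.** *Twist only the hopping of $r$, by arbitrary phases $|\theta_e|\le1$. Uniformly in these phases,*

$$
\mathbf E_r[\theta]-2E\ge2J^2\mathcal B\sum_e(1-\cos2\theta_e)-o(N/z).\tag{13}
$$

In Lemma 4 and in Sect. III, $\varphi$, $\omega$ and $\tilde a$ are taken at $\eta=tm$. Let $P=|\varphi\rangle\langle\varphi|$, $Q=1-P$ and $X=(\tilde a+\tilde a^\dagger)/2$. On two sites define

$$
\Omega=\omega\otimes1+1\otimes\omega,\qquad w=\tilde a^\dagger\varphi\otimes\tilde a\varphi+\tilde a\varphi\otimes\tilde a^\dagger\varphi,\qquad u=\Omega^{-1}w,
$$

so that $\langle w|u\rangle=2g(\eta)$.

**Lemma 4.** *In the state $\Psi$, $m\to\psi_0$ and $\langle\omega_x\rangle=O(1/z)$. If an on-site operator $O$ and its adjoint are bounded by $C(1+n)^{1/2}$, then*

$$
\langle O_x(W\delta a)_x\rangle=J\big[\langle\varphi\varphi|O\otimes\tilde a|u\rangle+\langle u|O\otimes\tilde a|\varphi\varphi\rangle\big]+o(1/z).\tag{14}
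$$

*The same holds with $\delta a,\tilde a$ replaced by their adjoints. Furthermore,*

$$
\langle(QXQ)_x\rangle=zJ^2\langle u|X\otimes1|u\rangle+o(1/z).\tag{15}
$$

### E. Relation to other approaches

Duplicated variables go back to Ginibre and Lebowitz, and were developed for quantum systems by Miyao [13]. Positivity on the doubled space of one BH site is the tool used in [9] to prove uniqueness of $\psi_0$. The variational phase in Lemma 1 is a many-body form of Leggett's [10].

Appendix B uses coherent-state substitution [14] and the completion of squares familiar from Bogoliubov lower bounds [15]. Its trial state is built from the Gaussian fluctuations of the QG and slave-boson theories [4, 16]. Corrections of order $1/z$ to the order parameter and to correlations are known from formal expansions [17].

The new elements are the lower bound on $n_s$ obtained from a finite relative twist, and the uniform control of the gapless limit.

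## III. Correlation functions across the phase diagram

### A. Coherence function and condensate density

Equation (14) with $O=a^\dagger$ gives the nearest-neighbor coherence,

$$
G=2J(\mathcal A+\mathcal B)+o(1/z).\tag{16}
$$

To find the back-reaction on $m$, write

$$
H=\sum_x\omega_x-t\,\delta a^\dagger W\delta a-\lambda\sum_x(a_x+a_x^\dagger)+{\rm const}.\tag{17}
$$

Let $\xi=\omega^{-1}X\varphi$ and $Y=|\varphi\rangle\langle\xi|$, so that $[Y,\omega]=PX$. The identity $\langle[Y_x,H]\rangle=0$ reads

$$
\langle(PX)_x\rangle=t\big\langle[Y,a^\dagger]_x(W\delta a)_x+[Y,a]_x(W\delta a^\dagger)_x\big\rangle+O(\lambda).
$$

Both commutators map $\varphi$ to a multiple of $\varphi$. Their adjoints map $\varphi$ to $\tilde a\xi$ and $\tilde a^\dagger\xi$, respectively. Since $m-M(tm)=2\langle PX\rangle+\langle QXQ\rangle$, Lemma 4 yields

$$
m-M(tm)=\frac{t^2}z\Big[2\langle u|\tilde a\xi\otimes\tilde a^\dagger\varphi+\tilde a^\dagger\xi\otimes\tilde a\varphi\rangle+\langle u|X\otimes1|u\rangle\Big]+o(1/z).\tag{18}
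$$

The bracket equals $g'(tm)/2$. To see this, differentiate $g=\frac12\langle w|\Omega^{-1}|w\rangle$ with respect to $\eta$:

$$
g'=\langle u|\partial_\eta w\rangle-\tfrac12\langle u|\partial_\eta\Omega|u\rangle .
$$

Then insert $\partial_\eta\omega=-2X$ and $\partial_\eta\varphi=2\xi$, and use that $u$ is symmetric and lies in the range of $Q\otimes Q$.

Perturbation theory gives $M'=\sum_\alpha(U_\alpha+V_\alpha)^2/\omega_\alpha$. The relations $[h,n]=\eta(a^\dagger-a)$ and $[a-a^\dagger,n]=a+a^\dagger$ give $M/\eta=\sum_\alpha(U_\alpha-V_\alpha)^2/\omega_\alpha$. For $\psi_0>0$ we have $tM(\eta_0)/\eta_0=1$, and so

$$
1-tM'(\eta_0)=4t\mathcal D>0 .
$$

Because $m\to\psi_0$, Eq. (18) can now be linearized:

$$
m=\psi_0+\frac{Jg'}{8\mathcal D}+o(1/z).
$$

This proves the first formula in (7).

### B. Superfluid density

Let $A$ be any field on the bonds along $e_1$ with $|A_e|\le1$. Split the current as $j=j_1+j_2$, where

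$$
j_1=-Jm\sum_eA_e(p_y-p_x),\qquad j_2=-iJ\sum_eA_e(\delta a_y^\dagger\delta a_x-{\rm h.c.}).
$$

We shall show that, uniformly in $A$,

$$
\Lambda(j_2)=4J^2(\mathcal A-\mathcal B)\|A\|^2+o(NJ^2).\tag{19}
$$

**An exact identity.** The current of the relative mode is $j_r=\frac12(j_2+j_2'-j_\times)$, with

$$
j_\times=-iJ\sum_eA_e(\delta a_y^\dagger\delta a'_x+\delta a_y'^\dagger\delta a_x-{\rm h.c.}).
$$

Acting on $\mathbf\Psi$, the three terms excite the first copy only, the second copy only, and both copies. These subspaces are orthogonal and invariant under $\mathbf H$. Therefore

$$
\mathbf E_r''[A]=2JG\|A\|^2-\tfrac12\Lambda(j_2)-\tfrac14\Lambda(j_\times).\tag{20}
$$

**Lower bounds on the responses.** Write $j_2=J\sum_eA_e\iota_e$, and let $\tilde\iota$ be $\iota$ with $\delta a$ replaced by $\tilde a$. By Lemma 4, $\delta a-\tilde a$ is a constant of size $O(z^{-1/2})$. Apply Eq. (3) with

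$$
S=J\sum_eA_eS_e,\qquad S_e=|\sigma\rangle\langle\varphi\varphi|+{\rm h.c.},\qquad\sigma=i\,\Omega^{-1}\tilde\iota\,|\varphi\varphi\rangle ,
$$

and use the form (17) of $H$.

Apart from the prefactor $J^2$, the commutators in (3) contain $O(N)$ terms with bounded coefficients and $O(Nz)$ hopping terms with coefficient $J$. Each term acts on at most four sites. Since $\sigma$ lies in the domain of $\Omega$, each term is bounded except for at most one factor $a$ or $a^\dagger$. We also have $\langle Q_x\rangle=O(1/z)$ and $\langle n_x\rangle\le C$. Replacing $\Psi$ by $\varphi^{\otimes N}$ thus changes the total by $o(NJ^2)$.

In the product state, a term vanishes unless every site involved is touched by at least two factors. The lattice has no triangles, so only terms confined to one bond survive. Among them, the hopping terms contribute $O(NJ^3)$. The remaining ones give

$$
\langle i[S_e,\tilde\iota]\rangle=\langle[S_e,[\Omega,S_e]]\rangle=2\sum_{\alpha,\beta}\frac{(U_\alpha V_\beta-V_\alpha U_\beta)^2}{\omega_\alpha+\omega_\beta}=4(\mathcal A-\mathcal B).
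$$

The same argument applies to $j_\times$ in the doubled system. There the bond vector has two orthogonal components of this form. Since the left side of (3) is nonnegative,

$$
\Lambda(j_2)\ge4J^2(\mathcal A-\mathcal B)\|A\|^2-o(NJ^2),\qquad\Lambda(j_\times)\ge8J^2(\mathcal A-\mathcal B)\|A\|^2-o(NJ^2).\tag{21}
$$

**Lower bound on the relative stiffness.** Let $A^{(i)}$ be the image of $A$ under the exchange of axes $1$ and $i$. The form $\mathbf E_r''$ is quadratic, so its average over the signs in $\sum_i\pm A^{(i)}$ is $d\,\mathbf E_r''[A]$. Choose signs for which it is at most this average. For $0<\theta\le1$, Lemmas 1 and 3 give

$$
\tfrac12\theta^2d\,\mathbf E_r''[A]\ge2J^2\mathcal B\,d\sum_e(1-\cos2\theta A_e)-o(N/z).
$$

Use $1-\cos2y\ge2y^2(1-y^2/3)$ and divide by $\theta^2d/2$. Letting $d\to\infty$ and then $\theta\to0$, we obtain

$$
\mathbf E_r''[A]\ge8J^2\mathcal B\|A\|^2-o(NJ^2).\tag{22}
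$$

**Matching the bounds.** Insert (16), (22) and the second bound of (21) into (20):

$$
\Lambda(j_2)\le2J^2\big[4(\mathcal A+\mathcal B)-2(\mathcal A-\mathcal B)-8\mathcal B\big]\|A\|^2+o(NJ^2).
$$

The bracket equals $2(\mathcal A-\mathcal B)$, so this matches the first bound of (21) and proves (19).

Whenever $\|A\|^2\ge N/2$, it follows that

$$
\Delta[A]\equiv G-\frac{\Lambda(j_2)}{2J\|A\|^2}=4J\mathcal B+o(1/z).\tag{23}
$$

For $A_e=\cos qx_2$ the sum defining $j_1$ telescopes to zero. Equation (4) then gives $n_s(q)=n_0+\Delta[A]$. This completes the proof of (i) and (ii).

**Comparison with the QG formula.** The amplitudes in Eq. (1) depend on $k$ through $\gamma_k=d^{-1}\sum_i\cos k_i$, whose mean square is $1/z$. Expanding in $\gamma_k$, the second and third terms of (1) become $2J(\mathcal A+\mathcal B)$ and $-2J(\mathcal A-\mathcal B)$. They reproduce (16) and (19).

Equation (1) is therefore correct through order $1/z$ once $\psi_0^2$ is replaced by the $n_0$ of Eq. (7). Of the two terms in the bracket of (18), the second corresponds to the depletion evaluated separately in Appendix D of [4]. The first is the back-reaction left open there.

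The omitted correction is comparable to the retained one. As an example, evaluate the coefficients in the hard-core limit, with $|\mu|<t$. There is one excited level, with

$$
\omega_1=\sqrt{\mu^2+4\eta^2},\qquad M=\eta/\omega_1,\qquad U_1V_1=-M^2 .
$$

Hence $g=M^4/\omega_1$, and $\omega_1=t$ at $\eta_0$. The expansions (7) become

$$
n_0\simeq\psi_0^2\Big[1+\frac{1-5\psi_0^2}z\Big],\qquad n_s\simeq\psi_0^2\Big[1+\frac{1-3\psi_0^2}z\Big],
$$

whereas Eq. (1) gives $\psi_0^2[1+2\psi_0^2/z]$. At half filling, $\psi_0^2=1/4$, the QG correction is twice too large.

### C. Phase fluctuations

Take $A_e=\vartheta_y-\vartheta_x$, $S=\sum_x\vartheta_xn_x$ and $p=\sum_x\vartheta_xp_x$. Direct computation gives

$$
J\|A\|^2=\varepsilon_q\sum_x\vartheta_x^2,\qquad j_1=-m\varepsilon_qp,\qquad i[S,H]=j-\lambda p .
$$

Thus $j_2-i[S,H]=(\lambda+m\varepsilon_q)p$. We also have

$$
\langle i[S,j_2]\rangle=2JG\|A\|^2,\qquad\langle[S,[H,S]]\rangle=2J(m^2+G)\|A\|^2+2\lambda m\sum_x\vartheta_x^2 .
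$$

Equation (3) now yields the exact relation

$$
\chi_T(q)=\frac m{\lambda+m\varepsilon_q}-\frac{\varepsilon_q\,\Delta[A]}{(\lambda+m\varepsilon_q)^2}.\tag{24}
$$

The quantity $\Delta[A]$ is unchanged by rescaling $A$ to $\sin q(x_1+\frac12)$, so (23) applies for every $q\neq0$. For $\psi_0>0$, the second term of (24) is $O(1/z)$ relative to the first. Inverting and using (6) proves (iii).

## IV. Conclusions

We have obtained the superfluid and condensate densities of the BH model through first order in $1/z$, without assuming weak interactions or a spectral gap. Their difference is set by the anomalous propagator of a single Gutzwiller site. This proves, in high dimension, the ordering $n_s>n_0$ found numerically in [4]. It also identifies the term that completes the QG formula, and shows that the same stiffness governs the static phase response at arbitrarily long wavelengths.

The result is asymptotic in $d$ and restricted to zero temperature. It gives no numerical error bound for $d=3$, and it does not resolve the shift of the phase boundary. Lemma 1 and Eqs. (20) and (24) hold in every dimension. Whether $n_s\ge n_0$ also holds in every dimension remains open.

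## APPENDIX A: LONG-WAVELENGTH MODES

We prove Lemma 2. The hopping is bounded by $t\sum_xn_x$ and the interaction grows quadratically. Every state of energy at most $CN$ therefore has $\sum_x\langle n_x\rangle\le C'N$. This applies to $\Psi$, since $E\le0$.

Let $\phi_k^+=\delta a_k^\dagger\Psi$ and $\phi_k^-=\delta a_{-k}\Psi$. Both vectors have momentum $k$. Their squared norms are $\tilde n_k+1$ and $\tilde n_k$, where $\tilde n_k=\langle\delta a_k^\dagger\delta a_k\rangle$. Their overlap $F_k$ is real and even in $k$. Their energies obey

$$
\sum_\pm\langle\phi_k^\pm|H-E|\phi_k^\pm\rangle=\langle[a_k,[H,a_k^\dagger]]\rangle=2U\langle n\rangle-\mu-t\gamma_k\le C_0 .\tag{A1}
$$

Twist $s_\pm$ by $\pm\theta$ on all bonds along $e_1$. The diamagnetic term is at most $4JN\langle n\rangle$. Since $s_+^\dagger s_+-s_-^\dagger s_-=i(a^\dagger a'-a'^\dagger a)$, the current maps $\mathbf\Psi$, up to a phase, to

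$$
2J\sum_k\sin k_1\;\Xi_k,\qquad\Xi_k=\phi_k^+\otimes\phi_{-k}^-+\phi_k^-\otimes\phi_{-k}^+ .
$$

Different $\Xi_k$ lie in orthogonal invariant subspaces, because each copy conserves its momentum. Moreover,

$$
\|\Xi_k\|^2=2\tilde n_k(\tilde n_k+1)+2F_k^2,\qquad\langle\Xi_k|\mathbf H-2E|\Xi_k\rangle\le4C_0(\tilde n_k+1).
$$

The Cauchy-Schwarz inequality gives $\langle\Xi_k|(\mathbf H-2E)^{-1}|\Xi_k\rangle\ge\tilde n_k^3/C_0$. The bound $\mathbf E''\ge0$ of Lemma 1 then implies

$$
\sum_k\sin^2k_1\;\tilde n_k^3\le\frac{C_0\langle n\rangle N}{2J}.\tag{A2}
$$

Let $\Sigma_k=\sum_i\sin^2k_i$, and let a prime exclude the $2^d$ momenta where it vanishes. By Hölder's inequality,

$$
{\sum_{|\gamma_k|>\zeta}}'\tilde n_k\le\Big(\sum_k\Sigma_k\tilde n_k^3\Big)^{1/3}\Big({\sum_k}'\Sigma_k^{-1}\Big)^{1/3}({\rm tr}\,\Pi)^{1/3}.
$$

The first sum is at most $CNz^2$ by (A2). For $d\ge3$ and large $L$, the second is at most $CN$, by comparison with the convergent three-dimensional integral. The product is negligible by (12).

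It remains to treat the excluded momenta. By (10), $\tilde n_k\le\tilde n_0$ and $F_0\le0$. For $p_0=N^{-1/2}\sum_xp_x$ we thus have

$$
2\tilde n_k\le2\tilde n_0+1-2F_0=\langle p_0^2\rangle .
$$

Equation (24) at $q=0$, where $A=0$, gives $\Lambda(p_0)=2m/\lambda$. Cauchy-Schwarz and (A1) then give $\langle p_0^2\rangle^2\le2C_0m/\lambda$. The excluded momenta contribute at most $C2^d\lambda^{-1/2}$, which is negligible for $L\ge L_0(d,\lambda)$. ∎

## APPENDIX B: THE ZERO-POINT ENERGY

We treat $\nu=1$ or $2$ copies together. For $\nu=2$ the relative mode is twisted, and $n_x$ denotes the total occupation. We drop the source, which changes the energies considered by $O(N/z^2)$.

### 1. Local reference states

Let $\Phi$ be any state of finite energy, with $\alpha_x=\langle c_x\rangle$ and $\delta c=c-\alpha$. If $\mathcal V_x$ is the on-site Hamiltonian, then

$$
\langle H\rangle-\nu Ne_G=\sum_x\epsilon_x+t\,\alpha^\dagger(1-W)\alpha-t\langle\delta c^\dagger W\delta c\rangle,\tag{B1}
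$$

where $\epsilon_x=\langle\mathcal V_x\rangle-t|\alpha_x|^2-\nu e_G$. Equivalently, $\epsilon_x$ is the sum over copies of

$$
\langle h(t\alpha)-e(t\alpha)\rangle+\mathcal E(\alpha)-e_G ,
$$

with $\alpha$ the mean field of that copy at $x$.

Let $\mathcal M$ be the compact set on which each copy has mean field of modulus $\psi_0$. We choose an operator $\omega_x\ge0$ with null vector $\varphi_x$ as follows.

- If $\alpha_x$ lies in a small fixed neighborhood of $\mathcal M$, let $\omega_x$ be the sum of $h(t\alpha)-e(t\alpha)$ over copies. It has a uniform gap.
- Otherwise $\epsilon_x\ge c$ and $\epsilon_x\ge\langle n_x\rangle-C$, so $\epsilon_x\ge c'(1+\langle n_x\rangle)$. Take $\omega_x=c'n_x$, with $\varphi_x$ the empty state.

In both cases, with $Q_x=1-|\varphi_x\rangle\langle\varphi_x|$,

$$
\epsilon_x\ge\langle\omega_x\rangle+D(\alpha_x),\qquad\omega_x\ge c\,Q_x(1+n_x)Q_x,\qquad\langle\varphi_x|n|\varphi_x\rangle\le C .\tag{B2}
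$$

Here $D\ge0$ is bounded away from zero outside every neighborhood of $\mathcal M$.

Set $\mathcal K=\sum_x\omega_x$ and $\tilde c_x=c_x-\langle\varphi_x|c|\varphi_x\rangle$. By (B2), $|\langle\tilde c_x\rangle|^2\le C\langle\omega_x\rangle$. Hence

$$
-\langle\delta c^\dagger W\delta c\rangle\ge-\langle\tilde c^\dagger W_f\tilde c\rangle-C\zeta\langle\mathcal K\rangle-\langle\delta c^\dagger\Pi\,\delta c\rangle .\tag{B3}
$$

### 2. Completing the square

Let $i$ label a site $x$ together with an excited level of $\omega_x$, of energy $\omega_i$. Define $b_i=|\varphi_x\rangle\langle i|$ and $b^\dagger(\phi)=\sum_i\phi_ib_i^\dagger$. Direct multiplication gives

$$
\langle b(\phi)b^\dagger(\phi')\rangle=\langle\phi|1-\Gamma|\phi'\rangle+\langle b^\dagger(\phi')b(\phi)\rangle .\tag{B4}
$$

Here $\Gamma=\bigoplus_x(\langle Q_x\rangle+Q_x\rho_xQ_x)$, with $\rho_x$ the one-site density matrix. Thus $0\le\Gamma\le2\max_x\langle Q_x\rangle$.

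Each component of $\tilde c_x$ is a sum of three terms, of types $b$, $b^\dagger$ and $Q\tilde cQ$. By (B2), the squared norms of $b\Phi$, $Q\tilde cQ\Phi$ and $Q\tilde c^\dagger Q\Phi$ are at most $C\langle\omega_x\rangle$.

In $\tilde c^\dagger W_f\tilde c$ the two factors act on different sites and commute, so either can be moved onto the bra. Every product other than $bb$ and $b^\dagger b^\dagger$ therefore contributes at most $C\|W_f\|\langle\mathcal K\rangle$. We find

$$
-t\langle\tilde c^\dagger W_f\tilde c\rangle={\rm Re}\sum_{ij}v_{ij}\langle b_i^\dagger b_j^\dagger\rangle+O(\zeta\langle\mathcal K\rangle).\tag{B5}
$$

The symmetric matrix $v$ has blocks $v_{xy}=-t[\tilde c_x^\dagger(W_f)_{xy}\tilde c_y+{\rm h.c.}]\,\varphi_x\otimes\varphi_y$, and $\|v\|\le C\zeta$.

Define $\kappa_{ij}=v_{ij}/(\omega_i+\omega_j)$, with rows $\kappa_i$, and

$$
E_2=\sum_{ij}\omega_i|\kappa_{ij}|^2=\frac12\sum_{ij}\frac{|v_{ij}|^2}{\omega_i+\omega_j}\le\frac{CN}z,\qquad R=\sum_i\omega_i\big\|[b_i+b^\dagger(\kappa_i)]\Phi\big\|^2 .
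$$

The representation $\kappa=\int_0^\infty e^{-\tau\omega}v\,e^{-\tau\omega}d\tau$ and the gap imply $\|\omega^{1/2}\kappa\|\le C\zeta$. By (B4),

$$
\sum_i\omega_i\|b^\dagger(\kappa_i)\Phi\|^2\le E_2+C\zeta^2\langle\mathcal K\rangle .
$$

For large $z$, the triangle inequality then gives $\langle\mathcal K\rangle\le3(R+E_2)$. Expanding the square gives

$$
R\le\langle\mathcal K\rangle+{\rm Re}\sum_{ij}v_{ij}\langle b_i^\dagger b_j^\dagger\rangle+E_2+C\zeta^2\langle\mathcal K\rangle .
$$

Combining these bounds with (B1)–(B3) and (B5), we obtain

$$
\langle H\rangle-\nu Ne_G\ge\sum_xD(\alpha_x)+t\,\alpha^\dagger(1-W)\alpha+\frac R2-(1+C\zeta)E_2-t\langle\delta c^\dagger\Pi\,\delta c\rangle .\tag{B6}
$$

### 3. Evaluation of $E_2$

Suppose that $\langle H\rangle\le\nu Ne_G+CN/z$ and that the last term of (B6) is negligible. Then the first two terms on its right side are $O(N/z)$. Note that

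$$
z\,\alpha^\dagger(1-W)\alpha=\sum_{\langle x,y\rangle}|\alpha_x-u_{xy}\alpha_y|^2 .
$$

For all but a fraction $o(1)$ of the bonds, $(\alpha_x,\alpha_y,\theta_e)$ therefore lies within $o(1)$ of the compact set

$$
\mathcal Z=\{\alpha_x,\alpha_y\in\mathcal M,\ \alpha_x=u_{xy}\alpha_y,\ |\theta_e|\le1\}.
$$

By (12), replacing $W_f$ by $W$ in $E_2$ causes a negligible error. After this replacement, $E_2$ is $J^2$ times a sum over the $Nd$ bonds of a function that is bounded, and continuous near $\mathcal Z$. It suffices to evaluate this function on $\mathcal Z$.

One mode hopping with phase $\theta$ between equal reference states contributes

$$
\sum_{\alpha,\beta}\frac{|e^{i\theta}U_\alpha V_\beta+e^{-i\theta}V_\alpha U_\beta|^2}{\omega_\alpha+\omega_\beta}=2(\mathcal A+\mathcal B\cos2\theta).
$$

For $\nu=1$ the value is thus $2g$. For $\nu=2$ we claim that it is $2g+2(\mathcal A+\mathcal B\cos2\theta_e)$.

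If $\theta_e=0$ the copies decouple and the claim is clear. Otherwise, the mean fields $(s,r)$ on $\mathcal M$ satisfy ${\rm Im}\,\bar sr=0$. Imposing this at both ends of the bond forces $\bar sr=0$.

- If $r=0$, both copies have the same reference state. The modes $s$ and $r$ create excitations that are even and odd under exchange of the copies, so their contributions add.
- If $s=0$, rotate both modes at one site by a common phase and exchange $s$ with $r$. By (9), this preserves the on-site Hamiltonian. It leads to the previous case with $\theta_e\to-\theta_e$.

We conclude that

$$
E_2=\nu N\frac{t^2g}z-2J^2\mathcal B\sum_e(1-\cos2\theta_e)+o(N/z),\tag{B7}
$$

with $\theta_e=0$ when $\nu=1$.

### 4. Upper bound

Take $\nu=1$ and the uniform reference state at $\eta_0$. Then $H=Ne_G+\mathcal K-t\,\tilde a^\dagger W\tilde a$, and $\kappa$ is real.

Introduce canonical bosons $\beta_i$ in the Gaussian state proportional to $\exp(-\frac12\sum\kappa_{ij}\beta_i^\dagger\beta_j^\dagger)|0\rangle$. Its correlations are

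$$
\langle\beta\beta\rangle=-\kappa(1-\kappa^2)^{-1},\qquad\langle\beta^\dagger\beta\rangle=\kappa^2(1-\kappa^2)^{-1}.
$$

Let $\ell_x=\sum_\alpha(U_\alpha\beta_{x\alpha}+V_\alpha\beta_{x\alpha}^\dagger)$. The modes in the range of $\Pi$ are unoccupied and ${\rm tr}\,W\Pi=0$, so $\langle\ell^\dagger W\Pi\ell\rangle=0$. Since $\|\kappa\|\le C\zeta$,

$$
\Big\langle\sum_i\omega_i\beta_i^\dagger\beta_i-t\,\ell^\dagger W\ell\Big\rangle=E_2-2E_2+O(\zeta N/z).
$$

We turn this into a physical state site by site. Keep the sector with at most one $\beta$ boson, which is identified with the physical site space. Replace the other sectors by $\varphi$. This operation does not increase the on-site excitation energy.

To control the hopping, let $\mathcal N_2$ and $\mathcal K_2$ be the number and the energy of the $\beta$ bosons on one bond. The physical and bosonic bond operators agree on the vacuum and have equal matrix elements within $\mathcal N_2=1$. Both are form bounded by $C(1+\mathcal K_2)$. Their expectations thus differ by at most

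$$
C\langle\mathcal K_2\rangle^{1/2}\langle\mathcal K_2(\mathcal N_2-1)\rangle^{1/2}.
$$

Translation invariance gives $\langle\mathcal K_2\rangle=O(1/z)$. Wick's theorem gives

$$
\langle\mathcal K_2(\mathcal N_2-1)\rangle\le2\langle\mathcal K_2\rangle\langle\mathcal N_2\rangle+\sum_{i,j\in{\rm bond}}\omega_i|\langle\beta_i\beta_j\rangle|^2=O(z^{-2}).
$$

For the last sum we used that $\langle\beta\beta\rangle$ vanishes on a single site. Its weight per site is $O(1/z)$, and the $z$ neighbors carry equal shares.

The total hopping error is therefore $O(Nz^{-3/2})$, and

$$
E\le Ne_G-Nt^2g/z+o(N/z).\tag{B8}
$$

### 5. Proof of Lemma 3

We may assume $\mathbf E_r[\theta]\le2Ne_G+CN/z$, since otherwise (13) is immediate.

Start from the twisted ground state. Measure the modes in the range of $\Pi$ in the coherent-state basis, and prepare them in the coherent state found. Averaged over outcomes, this operation is a random displacement of $c$ by a complex Gaussian field of covariance $\Pi$. Indeed, both operations multiply the characteristic function by the same Gaussian.

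The displacement changes the mean energy by at most $C\sum_x\|\Pi_{xx}\|(1+\langle n_x\rangle)$, which is negligible. Some outcome $\Phi$ therefore has energy at most $\mathbf E_r[\theta]$ plus a negligible error.

In this state $\langle\delta c^\dagger\Pi\,\delta c\rangle=0$, so (B6) and (B7) apply. Subtracting twice (B8) gives (13). ∎

## APPENDIX C: GROUND-STATE CORRELATIONS

We prove Lemma 4. Apply (B6) to $\Psi$, using Lemma 2 and (B8). First, $D(m)=O(1/z)$, so $m\to\psi_0$. Equation (B7) then gives

$$
R=o(N/z),\qquad\langle\mathcal K\rangle=O(N/z).\tag{C1}
$$

By translation invariance, $\langle\omega_x\rangle$ and $\|\Gamma\|$ are $O(1/z)$.

To prove (14), subtract $\langle\varphi|O|\varphi\rangle$ from $O$, which changes neither side, and sum over $x$. By Lemma 2 and Cauchy-Schwarz, the part $W\Pi$ contributes a negligible amount. For $\delta a^\dagger$ one also uses (12). In the part $W_f$ we may replace $\delta a$ by $\tilde a$, because $W_f$ annihilates constants.

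As in (B5), only the pair terms then remain, up to $O(\zeta N/z)$. Each of them, or its complex conjugate, has the form $\sum_{ij}\bar T_{ij}\langle b_ib_j\rangle$, with $\|T\|\le C\zeta$ and ${\rm tr}\,T^\dagger T\le CN/z$. Let $T_j$ be the columns of $T$. Using (C1) and then (B4),

$$
\begin{aligned}
\sum_j\langle b^\dagger(T_j)\Psi|b_j\Psi\rangle&=-\sum_j\langle b^\dagger(T_j)\Psi|b^\dagger(\kappa_j)\Psi\rangle+o(N/z)\\
&=-\sum_{ij}\bar T_{ij}\kappa_{ij}+O(\zeta^2N/z)+O(N/z^2)+o(N/z).
\end{aligned}
$$

Finally, replace $W_f$ by $W$ in $T$ and $\kappa$, at negligible cost. The blocks of $\kappa$ become $-Ju$ for neighbors and zero otherwise. This gives (14).

For (15), write

$$
\sum_x\langle(QXQ)_x\rangle=\sum_{ij}X_{ij}\langle b_i\Psi|b_j\Psi\rangle,
$$

where $X$ is block diagonal in the sites. By (B2), $\omega^{-1/2}X\omega^{-1/2}$ is bounded. Equation (C1) therefore allows us to replace $b_i\Psi$ by $-b^\dagger(\kappa_i)\Psi$, with error $o(N/z)$.

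Equation (B4) reduces the result to $\sum_{ij}X_{ij}\langle\kappa_i|\kappa_j\rangle$, with error at most $C(\zeta^2\langle\mathcal K\rangle+\|\Gamma\|E_2)=o(N/z)$. Replacing $W_f$ by $W$ gives $NzJ^2\langle u|X\otimes1|u\rangle$. ∎
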